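\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}

\title{The exact Erd\H{o}s--Meshalkin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a family of ordered partitions of an $n$-set into $p$ possibly empty parts, such that for each $k$ the $k$th parts contain no chain of $r_k+1$ sets. Beck and Zaslavsky, and later Huang, Liang, Ma and Wang, gave upper bounds for the size of such a family, which are not attained in general. We determine the maximum size, and all families attaining it, for all $n,p,r_1,\dots,r_p$. Every largest family is obtained by confining the size of the $k$th part to $r_k$ consecutive values. We also find the best constant in the accompanying LYM inequality, and prove the same results for direct sum decompositions of a finite vector space.
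\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $n\ge0$ and $p\ge2$. We treat two settings together: $S$ is either an $n$-element set or an $n$-dimensional vector space over $\mathbb F_q$. A \emph{flat} is a subset or a subspace of $S$, respectively, and its \emph{rank} $\rho(X)$ is its size or dimension. In the set case, an \emph{ordered basis} of a flat is an ordering of its elements, and the \emph{span} of some elements is the set they form. A flat of rank $m$ has $\gamma(m)$ ordered bases, where $\gamma(m)=m!$ or $\gamma(m)=|\mathrm{GL}_m(\mathbb F_q)|$, and $\gamma(0)=1$.

A (weak) \emph{composition} of $S$ is a tuple $A=(A_1,\dots,A_p)$ of flats of which $S$ is the disjoint union, respectively the direct sum. Parts of rank $0$ are allowed. A \emph{shape} is a vector $a\in\Z_{\ge0}^p$ with sum $n$, and the shape of $A$ is $a(A)=(\rho(A_1),\dots,\rho(A_p))$. Cutting ordered bases of $S$ into consecutive blocks shows that the number of compositions of shape $a$ is
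\[
N(a)=\frac{\gamma(n)}{\gamma(a_1)\cdots\gamma(a_p)}.
\]
For sets this is the multinomial coefficient.

Fix positive integers $r_1,\dots,r_p$. For a family $\cM$ of compositions let $\cM_k=\{A_k:A\in\cM\}$. We call $\cM$ \emph{admissible} if each $\cM_k$ is \emph{$r_k$-chain-free}, that is, contains no chain of $r_k+1$ distinct flats. Taking $r_k=n+1$ leaves the $k$th part unrestricted. How large can an admissible family be?

\subsection{Previous results}
For sets, the case $p=2$ is Erd\H{o}s's theorem \cite{Er}. When all $r_k=1$, Meshalkin \cite{Me} showed that the maximum is $\max_aN(a)$, and Hochberg and Hirsch \cite{HH} proved the corresponding LYM inequality. For $(r_1,\dots,r_p)=(r,\dots,r,n+1)$, Beck and Zaslavsky \cite{BZ1} proved that
\begin{equation}\label{old}
\sum_{A\in\cM}\frac1{N(a(A))}\le s
\qquad\text{and}\qquad
|\cM|\le\text{the sum of the $s$ largest numbers }N(a),
\end{equation}
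with $s=r^{p-1}$. They extended this to vector spaces in \cite{BZ2}. Beck, Wang and Zaslavsky \cite[Section 5]{BWZ} studied when the second bound can be attained.

The best general result known to us is due to Huang, Liang, Ma and Wang \cite{HLMW}. They proved \eqref{old} for arbitrary $r_1,\dots,r_p$, in both settings, with
\begin{equation}\label{olds}
s=\frac{r_1\cdots r_p}{\max_k r_k}.
\end{equation}
They note that their bound is not tight: for a $4$-set and $(r_1,r_2,r_3)=(1,3,3)$ it is $36$, whereas a computer enumeration gives the maximum $28$.

\subsection{New results}
For $\ell\in\Z_{\ge0}^p$ define the \emph{box family}
\[
\cH(\ell)=\{A:\ \ell_k\le\rho(A_k)\le\ell_k+r_k-1\text{ for all }k\}.
\]
Box families are admissible. Our main theorem solves the extremal problem for all values of the parameters, in both settings.

\begin{theorem}\label{main}
The maximum size of an admissible family is $\max_\ell|\cH(\ell)|$, and every admissible family of this size is a box family. Moreover, if $\cH(\ell)$ has maximum size and $r_i=r_j$, then $|\ell_i-\ell_j|\le1$.
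\end{theorem}

Under the hypothesis of \cite{BZ1} this gives the following formula. Here $[x^n]$ extracts a coefficient, and $E_m(x)=\sum_{i=m}^{m+r-1}x^i/i!$.

\begin{corollary}\label{formula}
Let $S$ be an $n$-set. The maximum size of a family of compositions with $\cM_k$ $r$-chain-free for all $k<p$ is
\[
n!\max_{m\ge0,\ 0\le j\le p-2}\ [x^n]\ e^xE_m(x)^{p-1-j}E_{m+1}(x)^j .
\]
If $\cM_p$ must also be $r$-chain-free, the maximum is
\[
n!\max_{m\ge0,\ 0\le j\le p-1}\ [x^n]\ E_m(x)^{p-j}E_{m+1}(x)^j .
\]
In each formula at most $n+1$ of the candidates are nonzero.
\end{corollary}

The bound \eqref{old} can exceed these values by a factor exponential in $p$; see Section \ref{compare}. We also obtain the optimal LYM inequality.

\begin{theorem}\label{lym}
Let $\sum_jc_jx^j=\prod_{k=1}^p(1+x+\dots+x^{r_k-1})$ and $R=\sum_k(r_k-1)$. Every admissible family satisfies
\[
\sum_{A\in\cM}\frac1{N(a(A))}\le c_{\min(n,\lfloor R/2\rfloor)},
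\]
and some box family attains equality.
\end{theorem}

For example, if all $r_k=2$ and $n\ge\lfloor p/2\rfloor$, the constant is $\binom p{\lfloor p/2\rfloor}$ instead of $2^{p-1}$.

Both theorems come from a single inequality. Let $\cM$ be admissible. The \emph{height} $h_k(X)$ of $X\in\cM_k$ is the largest $h$ for which there is a chain $X_0\subsetneq\dots\subsetneq X_h=X$ in $\cM_k$. Thus $0\le h_k(X)\le\min(r_k-1,\rho(X))$, and $h_k$ is strictly increasing along chains. For $A\in\cM$ define $\ell(A)\in\Z_{\ge0}^p$ by
\[
\ell_k(A)=\rho(A_k)-h_k(A_k).
\]
Then $A\in\cH(\ell(A))$. We shall prove that
\begin{equation}\label{local}
\sum_{A\in\cM}\frac1{|\cH(\ell(A))|}\le1 .
\end{equation}

In fact we prove a weighted version. Let $w_1,\dots,w_p:\{0,\dots,n\}\to(0,\infty)$ be \emph{log-concave}, meaning that $w_k(m)^2\ge w_k(m-1)w_k(m+1)$ for $0<m<n$. Call $w_k$ \emph{strictly} log-concave if all these inequalities are strict. Put $w(a)=\prod_kw_k(a_k)$ and
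\[
\Lambda(\cM)=\sum_{A\in\cM}\frac{w(a(A))}{N(a(A))},\qquad
Z(\ell)=\Lambda(\cH(\ell))=\sum_{\substack{b\text{ a shape}\\ 0\le b_k-\ell_k\le r_k-1\ \forall k}}w(b).
\]
Let $Z^*=\max_\ell Z(\ell)$. The maximum exists because $Z(\ell)=0$ when $\sum_k\ell_k>n$.

\begin{theorem}\label{weighted}
Let $\cM$ be admissible and let $w_1,\dots,w_p$ be log-concave.
\begin{enumerate}
\item[(a)] We have
\[
\sum_{A\in\cM}\frac{w(a(A))}{N(a(A))\,Z(\ell(A))}\le1 .
\]
In particular, $\Lambda(\cM)\le Z^*$.
\item[(b)] If all $w_k$ are strictly log-concave and $\Lambda(\cM)=Z^*$, then $\cM$ is a box family.
\end{enumerate}
\end{theorem}

\subsection{The method}
We construct a random composition which equals each $A\in\cM$ with probability at least the corresponding term of the sum in (a). As in Lubell's proof of Sperner's theorem \cite{Lu}, we start from a random ordering. The inductive proofs in \cite{BZ1,BZ2,HLMW} amount to filling the parts one after another. We instead let all the parts grow together, and decide at each step, from the current ranks and heights, which part receives the next element. The decision rule is a quantile coupling for log-concave sequences, of the kind underlying the product theorem of Harper \cite{Ha} and of Hsieh and Kleitman \cite{HK}. The point is that this coupling can be run without knowing the future ranks and heights.

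\section{The likelihood ratio order}

This section collects standard facts from total positivity (see \cite{Ka}), with proofs. All functions here are finitely supported maps $\Z\to[0,\infty)$. Write
\[
f\preceq g\quad\text{if}\quad f(x)g(y)\ge f(y)g(x)\ \text{ for all }x<y .
\]
Let $(Tf)(t)=f(t+1)$, and let $*$ denote convolution. For $f\not\equiv0$ put
\[
F(f,c)=\sum_{t\le c}f(t)\Big/\sum_tf(t).
\]
A function $\varphi$ is \emph{log-concave} if its support is a nonempty interval and $\varphi(t)^2\ge\varphi(t-1)\varphi(t+1)$ for all $t$. The ratios of consecutive values are then nonincreasing, so
\begin{equation}\label{inner}
\varphi(x)\varphi(y)\ge\varphi(x')\varphi(y')\qquad\text{if }x,y\in[x',y']\text{ and }x+y=x'+y'.
\end{equation}
We extend each weight $w_k$ by zero to $\Z$. For a strictly log-concave weight, \eqref{inner} is strict when $0\le x'<y'\le n$ and $x,y$ lie strictly between $x'$ and $y'$.

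\begin{lemma}\label{lr}
\leavevmode
\begin{enumerate}
\item[(i)] The relation $\preceq$ is reflexive and is reversed by the reflection $t\mapsto-t$. If $f\preceq g$ and $f'\preceq g'$, then the pointwise products satisfy $ff'\preceq gg'$.
\item[(ii)] If $f\preceq g\preceq e$ and $g\not\equiv0$, then $f\preceq e$.
\item[(iii)] If $\varphi$ is log-concave and $i\le j$, then $T^j\varphi\preceq T^i\varphi$.
\item[(iv)] If $\varphi$ is log-concave and $f\preceq g$, then $f*\varphi\preceq g*\varphi$.
\item[(v)] If $f\preceq g$ and $f,g\not\equiv0$, then $F(f,c)\ge F(g,c)$. This is strict if $f(x)g(y)>f(y)g(x)$ for some $x\le c<y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from the definition, and (iii) is \eqref{inner}.

For (ii), let $x<y$. We may assume $f(y)e(x)>0$. The inequalities
\[
f(x)g(y)\ge f(y)g(x),\qquad g(x)e(y)\ge g(y)e(x)
\]
show that $g(x)>0$ if and only if $g(y)>0$. Choose $z$ with $g(z)>0$. If $z<y$, then $f(z)g(y)\ge f(y)g(z)>0$. Otherwise $z>x$, and $g(x)e(z)\ge g(z)e(x)>0$. In either case $g(x)g(y)>0$. Now multiply the two displayed inequalities and cancel $g(x)g(y)$.

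For (iv), let $x<y$. Then $(f*\varphi)(x)(g*\varphi)(y)-(f*\varphi)(y)(g*\varphi)(x)$ equals
\[
\sum_{i<j}\bigl[f(i)g(j)-f(j)g(i)\bigr]\bigl[\varphi(x-i)\varphi(y-j)-\varphi(x-j)\varphi(y-i)\bigr].
\]
The first bracket is nonnegative by assumption, and the second by \eqref{inner}.

Part (v) follows from the identity
\[
F(f,c)-F(g,c)=\frac{\sum_{x\le c<y}\bigl[f(x)g(y)-f(y)g(x)\bigr]}{\sum_tf(t)\,\sum_tg(t)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{weighted}(a)}\label{proofa}

Fix an admissible family $\cM$ and log-concave weights $w_k$.

\subsection{Thresholds}
Let $\chi_k$ be the indicator function of $\{0,\dots,r_k-1\}$. For $X\in\cM_k$ define
\[
u_{k,X}(t)=w_k(\rho(X)+t)\,\chi_k(h_k(X)+t).
\]
This function is log-concave, and $u_{k,X}(0)=w_k(\rho(X))>0$. If $X\subsetneq Y$ are in $\cM_k$, then $\rho(X)+1\le\rho(Y)\le n$ and $h_k(X)+1\le h_k(Y)\le r_k-1$. Apply Lemma \ref{lr}(iii) to $w_k$ and to $\chi_k$, and multiply using Lemma \ref{lr}(i). This gives
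\begin{equation}\label{step}
u_{k,Y}\preceq Tu_{k,X}\quad\text{and}\quad u_{k,X}(1)>0\qquad\text{for }X\subsetneq Y\text{ in }\cM_k .
\end{equation}

Let $B\in\cM_1\times\dots\times\cM_p$; it need not be a composition. Put
\[
u_k^B=u_{k,B_k},\qquad U_k^B=u_1^B*\dots*u_k^B ,
\]
and note that $U_k^B(0)>0$. For $2\le k\le p$ define the functions
\[
g_k^B(t)=u_k^B(t)\,U_{k-1}^B(-t),\qquad f_k^B(t)=u_k^B(t)\,U_{k-1}^B(1-t),
\]
and the numbers
\[
\alpha_k(B)=F(g_k^B,-1),\qquad \beta_k(B)=F(g_k^B,0),\qquad \theta_k(B)=F(f_k^B,0).
\]
If $f_k^B\equiv0$, set $\theta_k(B)=0$.

For $A\in\cM$ let
\[
\Omega(A)=\prod_{k=2}^p\bigl(\alpha_k(A),\beta_k(A)\bigr)\subseteq(0,1)^{p-1}.
\]
The $k$th interval has length $u_k^A(0)U_{k-1}^A(0)/U_k^A(0)$. Substituting $b_k=\rho(A_k)+t_k$ gives
\[
U_p^A(0)=\sum_{t_1+\dots+t_p=0}\ \prod_ku_k^A(t_k)=Z(\ell(A)).
\]
The product of the lengths telescopes, and we obtain
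\begin{equation}\label{vol}
\operatorname{vol}\Omega(A)=\frac{w(a(A))}{Z(\ell(A))}.
\end{equation}

\begin{lemma}\label{thresholds}
Let $A\in\cM$ and $B\in\cM_1\times\dots\times\cM_p$, with $B_j\subseteq A_j$ for all $j$. Let $2\le k\le p$.
\begin{enumerate}
\item[(a)] If $B_k=A_k$, and $B_j\ne A_j$ for some $j<k$, then $\theta_k(B)\ge\beta_k(A)$.
\item[(b)] If $B_k\ne A_k$, and $B_j=A_j$ for all $j<k$, then $\theta_k(B)\le\alpha_k(A)$.
\item[(c)] The inequality in \textup{(b)} is strict if, in addition, $w_k$ is strictly log-concave, $\rho(B_k)\le\rho(A_k)-2$, and $U_{k-1}^A(1)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $i<k$ we have $u_i^A\preceq u_i^B$: either these functions are equal, or $u_i^A\preceq Tu_i^B\preceq u_i^B$ by \eqref{step} and Lemma \ref{lr}(iii). For $i=j$ we have the stronger relation $u_j^A\preceq Tu_j^B$. Replace the factors of $U_{k-1}^A$ one at a time, using Lemma \ref{lr}(iv) repeatedly and then Lemma \ref{lr}(ii). This yields
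\[
U_{k-1}^A\preceq TU_{k-1}^B .
\]
Reflecting, and multiplying by $u_k^A=u_k^B$, we get $f_k^B\preceq g_k^A$. Since $u_j^B(1)>0$, we have $U_{k-1}^B(1)>0$, and so $f_k^B(0)>0$. Lemma \ref{lr}(v) with $c=0$ now gives (a).

(b) Here $U_{k-1}^A=U_{k-1}^B$; call this function $U$. Then
\[
g_k^A(t)=u_k^A(t)U(-t),\qquad (Tf_k^B)(t)=(Tu_k^B)(t)U(-t).
\]
By \eqref{step}, $g_k^A\preceq Tf_k^B$ and $(Tf_k^B)(0)>0$. Hence
\[
\alpha_k(A)=F(g_k^A,-1)\ge F(Tf_k^B,-1)=F(f_k^B,0)=\theta_k(B).
\]

(c) Put $a=\rho(A_k)$ and $b=\rho(B_k)$. Since $h_k(A_k)\ge1$ and $h_k(B_k)\le r_k-2$,
\begin{multline*}
g_k^A(-1)(Tf_k^B)(0)-g_k^A(0)(Tf_k^B)(-1)\\
=U(0)U(1)\bigl[w_k(a-1)w_k(b+1)-w_k(a)w_k(b)\bigr].
\end{multline*}
This is positive by the strict form of \eqref{inner}, because $b\le a-2$. So the strict case of Lemma \ref{lr}(v) applies.
\end{proof}

\subsection{The random composition}
Let $\omega=(\omega_2,\dots,\omega_p)\in(0,1)^{p-1}$. For any $p$-tuple $B$ of flats, define an index $\kappa_\omega(B)$ as follows.
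\begin{enumerate}
\item[(R1)] If $B_k\notin\cM_k$ for some $k$, then $\kappa_\omega(B)$ is the largest such $k$.
\item[(R2)] Otherwise, $\kappa_\omega(B)$ is the largest $k\ge2$ with $\omega_k>\theta_k(B)$, or $1$ if there is no such $k$.
\end{enumerate}
Given an ordered basis $z=(z_1,\dots,z_n)$ of $S$, start with all $B_k$ of rank $0$. For $i=1,\dots,n$ in turn, compute $k=\kappa_\omega(B)$ and replace $B_k$ by the span of $B_k$ and $z_i$. The final tuple is a composition $\Phi(\omega,z)$. Choosing $\omega$ and $z$ uniformly and independently gives a random composition $\Phi$.

The next lemma says that, for suitable $\omega$, the rule never adds to a part that already agrees with the target $A$.

\begin{lemma}\label{rule}
Let $A\in\cM$, and let $B\ne A$ be a tuple of flats with $B_j\subseteq A_j$ for all $j$. Let $m$ be the least index with $B_m\ne A_m$. Suppose that
\begin{enumerate}
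\item[(1)] $\omega_k<\beta_k(A)$ for all $k\ge2$;
\item[(2)] if \textup{(R2)} applies to $B$ and $m\ge2$, then $\omega_m>\theta_m(B)$.
\end{enumerate}
Then $B_k\ne A_k$ for $k=\kappa_\omega(B)$. Conditions \textup{(1)} and \textup{(2)} hold whenever $\omega\in\Omega(A)$.
\end{lemma}

\begin{proof}
Let $k=\kappa_\omega(B)$. If (R1) applies, then $B_k\notin\cM_k$, so $B_k\ne A_k$. Suppose (R2) applies. Then $k\ge m$, trivially if $m=1$ and by (2) otherwise. If $k=m$ we are done. If $k>m$ and $B_k=A_k$, then (1) and Lemma \ref{thresholds}(a) give $\omega_k<\beta_k(A)\le\theta_k(B)$, contradicting (R2).

If $\omega\in\Omega(A)$, then (1) is clear, and (2) follows from Lemma \ref{thresholds}(b).
\end{proof}

Fix $A\in\cM$, of shape $a$. An \emph{ordering} of $A$ is a tuple $\sigma=(\sigma_1,\dots,\sigma_p)$ in which $\sigma_k$ is an ordered basis of $A_k$. There are $\prod_k\gamma(a_k)$ orderings. A \emph{$\sigma$-prefix} is a tuple $B$ in which each $B_k$ is the span of an initial segment of $\sigma_k$. Say that $\omega$ \emph{guides} $\sigma$ if, for every $\sigma$-prefix $B\ne A$, the index $k=\kappa_\omega(B)$ satisfies $B_k\ne A_k$.

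Suppose that $\omega$ guides $\sigma$. Run the procedure, and whenever it selects the index $k$, supply the first unused entry of $\sigma_k$ as the next $z_i$. Before each of the $n$ steps the current tuple is a $\sigma$-prefix other than $A$, so such an entry exists. This produces an ordered basis $z$ of $S$ with $\Phi(\omega,z)=A$. For fixed $\omega$, different orderings $\sigma$ give different $z$, because $\sigma_k$ is the subsequence of $z$ that the procedure sends to part $k$. Therefore
\begin{equation}\label{count}
\Prob(\Phi=A)\ge\frac1{\gamma(n)}\sum_\sigma\Prob(\omega\text{ guides }\sigma).
\end{equation}
By Lemma \ref{rule}, every $\omega\in\Omega(A)$ guides every ordering of $A$. Hence \eqref{vol} and \eqref{count} give
\begin{equation}\label{lower}
\Prob(\Phi=A)\ge\frac{\operatorname{vol}\Omega(A)}{N(a(A))}=\frac{w(a(A))}{N(a(A))\,Z(\ell(A))}.
\end{equation}
Summing over $A\in\cM$ proves Theorem \ref{weighted}(a). \qed

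\section{Proof of Theorem \ref{weighted}(b)}

Assume that the weights are strictly log-concave and that $\Lambda(\cM)=Z^*$. Since $Z^*>0$, the family $\cM$ is nonempty. Call an index $k$ \emph{dominant} if $r_k-1>\sum_{j\ne k}(r_j-1)$. At most one index is dominant.

\medskip
\noindent\textbf{Claim.} \emph{If $k$ is not dominant, then the ranks of the members of $\cM_k$ lie in an interval of $r_k$ integers.}
\medskip

The claim implies the theorem. Indeed, if $k$ is dominant, apply the claim to all other indices. It shows that $\rho(A_k)=n-\sum_{j\ne k}\rho(A_j)$ lies in a fixed interval of $1+\sum_{j\ne k}(r_j-1)\le r_k$ integers. So the conclusion of the claim holds for every $k$. If $\ell_k$ is the least rank in $\cM_k$, then $\cM\subseteq\cH(\ell)$. As the weights are positive and $\Lambda(\cM)=Z^*\ge Z(\ell)$, it follows that $\cM=\cH(\ell)$.

To prove the claim, permute the indices so that $k=p$, and carry out the construction of Section \ref{proofa} for this numbering. By \eqref{lower},
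\[
1=\sum_{A\in\cM}\frac{w(a(A))}{N(a(A))Z^*}\le\sum_{A\in\cM}\frac{w(a(A))}{N(a(A))Z(\ell(A))}\le\Prob(\Phi\in\cM)\le1 .
\]
Consequently:
\begin{enumerate}
\item[(E1)] $Z(\ell(A))=Z^*$ for every $A\in\cM$;
\item[(E2)] equality holds in \eqref{lower} for every $A\in\cM$;
\item[(E3)] $\Prob(\Phi\in\cM)=1$.
\end{enumerate}

\medskip
\noindent\emph{Step 1. If $Y$ is a nonminimal member of $\cM_p$, then every flat $X\subset Y$ of rank $\rho(Y)-1$ belongs to $\cM_p$.}

Choose $A\in\cM$ with $A_p=Y$, and write $a=a(A)$ and $\ell=\ell(A)$. We have $h_p(Y)\ge1$.

We first show that $h_j(A_j)\le r_j-2$ for some $j<p$. If not, then $a_j=\ell_j+r_j-1$ for all $j<p$. Every shape $b$ occurring in $\cH(\ell)$ then has $b_p\ge a_p\ge\ell_p+1$. Thus $\cH(\ell)\subseteq\cH(\ell')$, where $\ell'=(\ell_1,\dots,\ell_{p-1},\ell_p+1)$. Put $d=r_p-h_p(Y)$. Since $p$ is not dominant,
\[
1\le d\le r_p-1\le\sum_{j<p}(r_j-1).
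\]
So we can decrease $a_1,\dots,a_{p-1}$ by a total of $d$, keeping the $j$th entry at least $\ell_j$, and increase $a_p$ by $d$ to $\ell_p+r_p$. The resulting shape occurs in $\cH(\ell')$ but not in $\cH(\ell)$. Hence $Z(\ell')>Z(\ell)$, contradicting (E1).

For such a $j$ we have $u_j^A(1)>0$, since also $a_j\le n-a_p\le n-1$. Thus $U_{p-1}^A(1)>0$. As $u_p^A(-1)>0$, we get $g_p^A(-1)>0$, and so $\alpha_p(A)>0$.

Now suppose that some flat $X\subset Y$ of rank $a_p-1$ is not in $\cM_p$. Choose an ordering $\sigma$ of $A$ in which the first $a_p-1$ entries of $\sigma_p$ span $X$. Consider the $\sigma$-prefixes of the form $B=(A_1,\dots,A_{p-1},B_p)$ with $B_p\in\cM_p\setminus\{Y\}$. Let $\theta^*$ be the largest value of $\theta_p(B)$ among them, or $0$ if there are none. Each of them has $\rho(B_p)\le a_p-2$. By Lemma \ref{thresholds}(c), and because $\alpha_p(A)>0$, we have $\theta^*<\alpha_p(A)$.

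Let $\omega$ satisfy
\[
\alpha_k(A)<\omega_k<\beta_k(A)\quad(2\le k<p),\qquad \theta^*<\omega_p<\beta_p(A).
\]
Then the hypotheses of Lemma \ref{rule} hold for every $\sigma$-prefix $B\ne A$. Condition (1) is clear. Condition (2) follows from Lemma \ref{thresholds}(b) if $m<p$, and from the definition of $\theta^*$ if $m=p$. So $\omega$ guides $\sigma$, and
\[
\Prob(\omega\text{ guides }\sigma)>\operatorname{vol}\Omega(A).
\]
For every other ordering this probability is at least $\operatorname{vol}\Omega(A)$. By \eqref{count}, the inequality \eqref{lower} is strict, contradicting (E2).

\medskip
\noindent\emph{Step 2. Every maximal chain of flats meets $\cM_p$.}

Otherwise, take an ordered basis $z$ whose initial segments span the members of a maximal chain avoiding $\cM_p$. For every $\omega$, rule (R1) sends all entries of $z$ to part $p$. The last part of $\Phi(\omega,z)$ is then $S$, which is not in $\cM_p$. Hence $\Prob(\Phi\notin\cM)\ge1/\gamma(n)$, contradicting (E3).

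\medskip
\noindent\emph{Step 3. The minimal members of $\cM_p$ all have the same rank.}

Let $\cN$ be the antichain of minimal members of $\cM_p$. By Step 2, every maximal chain has a lowest member belonging to $\cM_p$. By Step 1, that member lies in $\cN$.

Let $X\in\cN$ have rank $m$, and let $X'$ be a flat of rank $m$ with $\rho(X\cap X')=m-1$. Take a maximal chain through $X\cap X'$, $X'$, and the span of $X\cup X'$. Each of its members other than $X'$ properly contains $X$ or is properly contained in $X$, and so is not in $\cN$. Hence $X'\in\cN$. Any two flats of rank $m$ are joined by a sequence of such moves, by exchanging basis elements one at a time. So $\cN$ contains all flats of rank $m$. Being an antichain, it contains no others.

\medskip
By Steps 1 and 3, a member of $\cM_p$ of rank $b$ has $b\ge m$ and is the top of a chain in $\cM_p$ with ranks $m,m+1,\dots,b$. Hence $m\le b\le m+r_p-1$. This proves the claim and Theorem \ref{weighted}(b). \qed

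\section{Consequences}

\begin{proof}[Proof of Theorem \ref{main} and of \eqref{local}]
The ratio $\gamma(m+1)/\gamma(m)$ equals $m+1$ for sets and $q^m(q^{m+1}-1)$ for vector spaces. It is strictly increasing, so $1/\gamma$ is strictly log-concave. Take every $w_k=1/\gamma$. Then $w(a)/N(a)=1/\gamma(n)$ for every shape $a$, so $\Lambda(\cM)=|\cM|/\gamma(n)$ and $Z(\ell)=|\cH(\ell)|/\gamma(n)$. Theorem \ref{weighted} gives \eqref{local} and the first sentence of Theorem \ref{main}.

For the second sentence, suppose without loss of generality that $r_1=r_2=r$, that $\ell_1\ge\ell_2+2$, and that $\cH(\ell)$ is nonempty. Put $\ell'=(\ell_1-1,\ell_2+1,\ell_3,\dots,\ell_p)$. We show that $|\cH(\ell')|>|\cH(\ell)|$.

Fix $b_3,\dots,b_p$ in their allowed intervals and put $m=n-b_3-\dots-b_p$. The shapes $(b_1,m-b_1,b_3,\dots,b_p)$ occurring in $\cH(\ell)$ are those with $x\le b_1\le y$, where
\[
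x=\max(\ell_1,\ m-\ell_2-r+1),\qquad y=\min(\ell_1+r-1,\ m-\ell_2).
\]
For $\cH(\ell')$ the range is $x-1\le b_1\le y-1$. If $x>y$, both ranges are empty. Otherwise the value $y$ is replaced by $x-1$. Since $x+y=m+\ell_1-\ell_2\ge m+2$, we have $0\le m-y<x-1<y$. The strict form of \eqref{inner} gives
\[
\frac1{\gamma(x-1)\gamma(m-x+1)}>\frac1{\gamma(y)\gamma(m-y)}.
\]
So the new shape has more compositions than the one it replaces. This happens for at least one choice of $b_3,\dots,b_p$, because $\cH(\ell)$ is nonempty.
\end{proof}

\begin{proof}[Proof of Corollary \ref{formula}]
For sets,
\[
|\cH(\ell)|=n!\,[x^n]\prod_{k=1}^p\ \sum_{i=\ell_k}^{\ell_k+r_k-1}\frac{x^i}{i!}.
\]
In the first case $r_p=n+1$. Replacing $\ell_p$ by $0$ can only enlarge $\cH(\ell)$, and the last factor may then be replaced by $e^x$. In both cases, Theorem \ref{main} lets us assume that the remaining $\ell_k$ differ by at most one. This gives the two formulas. A candidate is determined by the number $\sum_k\ell_k$, and it vanishes if this number exceeds $n$.
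\end{proof}

\begin{proof}[Proof of Theorem \ref{lym}]
Take $w_k\equiv1$ on $\{0,\dots,n\}$. Then $Z(\ell)$ is the number of shapes occurring in $\cH(\ell)$, which is $c_{n-\ell_1-\dots-\ell_p}$. Hence $Z^*=\max_{0\le j\le n}c_j$. The sequence $c_0,\dots,c_R$ is symmetric and unimodal, being a convolution of symmetric unimodal nonnegative sequences. So $Z^*=c_{\min(n,\lfloor R/2\rfloor)}$. Theorem \ref{weighted}(a) gives the inequality, and any box family with $Z(\ell)=Z^*$ attains it.
\end{proof}

For vector spaces with $(r_1,\dots,r_p)=(1,\dots,1,n+1)$, a nonempty box family has a single shape. By strict log-concavity of $1/\gamma$, the number $N(a)$ is largest exactly when the entries of $a$ differ by at most one. So every largest family consists of all compositions of one such shape. Beck and Zaslavsky stated this uniqueness as an unproved belief after \cite[Corollary 6]{BZ2}.

They also bounded families of \emph{partial} compositions \cite[Corollary 11]{BZ2}. These are tuples $(A_1,\dots,A_p)$ of subspaces whose sum is direct but need not be $S$. We can solve this problem exactly as well.

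\begin{corollary}
Among the families of partial compositions of $\mathbb F_q^n$ in which each $\cM_k$ is $r_k$-chain-free, every largest family consists, for some $\ell\in\Z_{\ge0}^p$, of all partial compositions with $\ell_k\le\dim A_k\le\ell_k+r_k-1$ for all $k$.
\end{corollary}

\begin{proof}
Let $\cM^+$ consist of all compositions with $p+1$ parts whose first $p$ parts form a member of $\cM$. It is admissible with $r_{p+1}=n+1$. Take $w_k=1/\gamma$ for $k\le p$, and $w_{p+1}(m)=q^{-m(n-m)}/\gamma(m)$. The ratio
\[
\frac{w_{p+1}(m+1)}{w_{p+1}(m)}=\frac{q^{-n}}{1-q^{-m-1}}
\]
is strictly decreasing, so all the weights are strictly log-concave. A subspace of codimension $m$ has $q^{m(n-m)}$ complements. Hence $\Lambda(\cM^+)=|\cM|/\gamma(n)$.

The families in the statement correspond, under $\cM\mapsto\cM^+$, to the box families with $\ell_{p+1}=0$. Every box family is contained in one of these, so $Z^*$ is attained by one of them. A largest $\cM$ therefore has $\Lambda(\cM^+)=Z^*$. By Theorem \ref{weighted}(b), $\cM^+$ is a box family, and by maximality we may take $\ell_{p+1}=0$.
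\end{proof}

\section{Comparison with the earlier bounds}\label{compare}

\subsection*{Small cases}
For a $4$-set and $(r_1,r_2,r_3)=(1,3,3)$, a largest box family is $\cH(1,0,1)$, of size $4(1+3+3)=28$. This agrees with the enumeration in \cite{HLMW}. For a $6$-set with $p=r=3$, the bound \eqref{old} is $510$. Corollary \ref{formula} gives the maximum $500$ under the hypothesis of \cite{BZ1}, and $450$ if all three parts are restricted.

\subsection*{An exponential gap}
Take sets with $n=p$ and $r=2$, under the hypothesis of \cite{BZ1}. We have $E_m(\sqrt2)\le1+\sqrt2$ for all $m\ge0$. Bounding the coefficient in Corollary \ref{formula} by evaluating at $x=\sqrt2$ shows that the true maximum is at most
\[
p!\,e^{\sqrt2}(1+\sqrt2)^{p-1}2^{-p/2}\le 2\cdot(1.71)^p\,p! .
\]
Now let $8$ divide $p$, and consider the shapes with $p/8$ entries $0$, $p/8$ entries $2$, and all other entries $1$. By Stirling's formula there are $C^{p+o(p)}$ of them, where $C=8^{1/4}(4/3)^{3/4}>2$. Each has $N(a)=p!\,2^{-p/8}$. So for large such $p$ the bound \eqref{old} is at least
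\[
2^{p-1}\,p!\,2^{-p/8}\ge\tfrac12\,(1.83)^p\,p! .
\]

\subsection*{The LYM constant}
Suppose $r_p=\max_kr_k$. Then $c_j$ counts the vectors in $\prod_{k<p}\{0,\dots,r_k-1\}$ whose sum lies between $j-r_p+1$ and $j$, whereas the constant \eqref{olds} counts all vectors in that product. So Theorem \ref{lym} strictly improves the LYM inequality of \cite{HLMW} whenever $r_p-1<\sum_{k<p}(r_k-1)$. This includes every case with $r_1=\dots=r_p\ge2$ and $p\ge3$.

When the last part is unrestricted, as in \cite{BZ1}, the same count shows that the LYM constant $r^{p-1}$ is optimal exactly when $n\ge(p-1)(r-1)$. In that range the exact size bound cannot come from lowering the LYM constant; it comes instead from the inequality \eqref{local}.

\begin{thebibliography}{99}

\bibitem{BWZ} M. Beck, X. Wang and T. Zaslavsky, \emph{A unifying generalization of Sperner's theorem}, arXiv:math/0112067.

\bibitem{BZ1} M. Beck and T. Zaslavsky, \emph{A shorter, simpler, stronger proof of the Meshalkin--Hochberg--Hirsch bounds on componentwise antichains}, J. Combin. Theory Ser. A \textbf{100} (2002), 196--199.

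\bibitem{BZ2} M. Beck and T. Zaslavsky, \emph{A Meshalkin theorem for projective geometries}, J. Combin. Theory Ser. A \textbf{102} (2003), 433--441; arXiv:math/0112069.

\bibitem{Er} P. Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem{Ha} L. H. Harper, \emph{The morphology of partially ordered sets}, J. Combin. Theory Ser. A \textbf{17} (1974), 44--58.

\bibitem{HH} M. Hochberg and W. M. Hirsch, \emph{Sperner families, $s$-systems, and a theorem of Meshalkin}, Ann. New York Acad. Sci. \textbf{175} (1970), 224--237.

\bibitem{HK} W. N. Hsieh and D. J. Kleitman, \emph{Normalized matching in direct products of partial orders}, Stud. Appl. Math. \textbf{52} (1973), 285--289.

\bibitem{HLMW} Z. Huang, W. Liang, Y. Ma and S. Wang, \emph{Several new generalizations of LYM inequality}, arXiv:2509.21024 (2025).

\bibitem{Ka} S. Karlin, \emph{Total Positivity, Vol. I}, Stanford University Press, 1968.

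\bibitem{Lu} D. Lubell, \emph{A short proof of Sperner's lemma}, J. Combin. Theory \textbf{1} (1966), 299.

\bibitem{Me} L. D. Meshalkin, \emph{Generalization of Sperner's theorem on the number of subsets of a finite set}, Theory Probab. Appl. \textbf{8} (1963), 203--204.

\end{thebibliography}

\end{document}
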